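\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Sharpness of the Stein--Str\"omberg and Vitali bounds]
{Sharpness of the Stein--Str\"omberg and Vitali bounds for increasing
families of symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study centered maximal operators over increasing families of symmetric
convex bodies in $\R^n$. We construct a translation invariant Ahlfors regular
metric on $\R^n$ with convex, almost Euclidean balls, for which the weak type
$(1,1)$ constant with respect to Lebesgue measure has the Stein--Str\"omberg
order $n\log n$. The metric is not a norm. We also show that for arbitrary
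increasing families the Vitali constant $2^n$ is correct up to a factor $O(n)$,
and that Bourgain's dimension-free maximal theorem fails for general
one-parameter groups of dilations.
\end{abstract}

\maketitle

Let $\K$ be a family of convex bodies in $\R^n$, symmetric about the origin.
Put
$$
M_\K f(x):=\sup_{K\in\K}\frac1{|K|}\int_{x+K}|f(y)|\,dy,
$$
and let $W(\K)$ be the least constant $W$ for which
$$
\lambda\,|\{M_\K f>\lambda\}|\le W\|f\|_1
\qquad\text{for all }f\in L^1(\R^n),\ \lambda>0 .
$$
We call $\K$ \emph{increasing} if it is totally ordered by inclusion. The
Euclidean unit ball of $\R^k$ is denoted by $B^k$.

\head{Theorem 1.}
{\it Let $n$ exceed a suitable absolute constant and let
$1/\log n\le\eta\le1$. There is a function $N:\R^n\to[0,\infty)$ with the
following properties.

1) For every $t>0$ the set $K_t:=\{N\le t\}$ is a convex body, invariant under
all changes of signs of the coordinates, and $|K_t|=|tB^n|$.

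2) $\bigl|N(x)-|x|\bigr|\le2n^{-1/5}|x|$ for all $x$.

3) $N(x+y)\le N(x)+(1+\eta)N(y)$ for all $x,y$.

4) The family $\K=\{K_t\}_{t>0}$ satisfies}
$$
c\,\eta\,n\log n\le W(\K)\le C\,n\log n .
$$

The bodies $K_t$ are the balls of a metric. Indeed,
$(a+b)^{1+\eta}\ge a^{1+\eta}+(1+\eta)b^{1+\eta}$ for $0\le b\le a$, so 3)
gives the triangle inequality for
$$
d(x,y):=N(x-y)^{1/(1+\eta)} .
$$
By 1), every $d$-ball of radius $r$ has measure exactly $|B^n|r^Q$, where
$Q=(1+\eta)n$.

Stein and Str\"omberg [StS] proved the bound $Cn\log n$ for the balls of an
arbitrary norm on $\R^n$. Naor and Tao [NT] extended it to metric measure
spaces. In particular, if all balls of radius $r$ have measure
$\mathrm{const}\cdot r^Q$ with $Q\ge2$, then the weak type constant is at most
$CQ\log Q$. This is the upper bound in 4). They also showed that the order
$Q\log Q$ is optimal among Ahlfors regular spaces, by an example built from
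vector spaces over finite fields. This left open whether that order can occur
in $\R^n$ itself, with Lebesgue measure and symmetric convex balls. There the
largest lower bound that we know of in the literature is $cn^{1/4}$, obtained
for cubes by Iakovlev and Str\"omberg [IS] after the work of Aldaz [Al] and
Aubrun [Au]. For Euclidean balls Spector and Stockdale [SpS] have recently
proved the upper bound $C\sqrt n\log n$. Theorem 1 shows that the full order
$n\log n$ is reached by convex balls which differ from the Euclidean ones by a
factor $1+o(1)$. Our balls are not homothetic to each other, and we do not
determine the order of growth for norms.

Throughout, $c$ and $C$ are positive absolute constants whose values may
change, and $X\asymp Y$ means $cY\le X\le CY$.

\head{Proof.}
As in [Al], we shall test the maximal operator on the counting measure of a
lattice. As in [NT], the aim is to find many disjoint sets of comparable
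measure, each served by its own radius. The point is to achieve this with
convex bodies. We perturb the Euclidean ball by a periodic function of the
point. The perturbation is too weak to destroy convexity, but it forces four
periodic statistics to be close to prescribed values on most of the body. We
then let these values travel along a long curve as the radius grows.

We use the Berry--Esseen theorem [F, Chapter XVI] in the following form. Let
$S$ be a sum of independent random variables, let $V$ be its variance, and let
$\Theta$ be the sum of the third absolute central moments of the summands. If
$G$ is normal with the same mean and variance as $S$, then
$$
|\P(S\in I)-\P(G\in I)|\le C\,\Theta V^{-3/2}
\quad\text{for every interval }I. \eqno(1)
$$
Let $\Lambda:=2\pi\Z^n$. All that we need to know about this lattice is
contained in the next statement.

\head{Counting Lemma.}
{\it If $n$ is large, $\rho\ge\frac12n^{11/20}$ and $y\in\R^n$, then}
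$$
\#\bigl(\Lambda\cap(y+\rho B^n)\bigr)\asymp(2\pi)^{-n}|\rho B^n| .
$$

We take this for granted until the theorem has been deduced from it.

Put $\e:=\eta/50$ and $h:=n^{1/5}$. Since $n$ is large, $h^{-1/2}\le\e$.
Choose disjoint sets $I_1,\dots,I_4\subset\{1,\dots,n\}$ of cardinality
$\lfloor n/4\rfloor$ and define $\psi:\R^n\to\R^4$ by
$$
\psi_\alpha(x):=\sum_{i\in I_\alpha}\cos x_i,\qquad \alpha=1,\dots,4 .
$$
This map is $\Lambda$-periodic and even in each coordinate.

Next comes the curve. Let
$$
J:=\Bigl\lfloor\frac{\e n\log n}{60}\Bigr\rfloor,\qquad
r_j:=n^{11/20}\exp\Bigl(\frac{3(j-1)}{\e n}\Bigr),\quad 1\le j\le J .
$$
Then $J\ge c\eta n\log n$ and $r_J\le n^{3/5}=\sqrt{nh}$. The grid
$3h\Z^4\cap[0,\sqrt n]^4$ has at least $n^{6/5}/81\ge J$ points. Running
through it back and forth, row after row, we obtain distinct grid points
$\xi_1,\dots,\xi_J$ with $|\xi_{j+1}-\xi_j|_\infty=3h$. Let $\xi(r)$ be the
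continuous function which equals $\xi_j$ at $r_j$, is affine in $\log r$ on
each $[r_j,r_{j+1}]$, and is constant on $(0,r_1]$ and on $[r_J,\infty)$. Then
$$
|\xi'(r)|_\infty\le\frac{\e nh}{r},\qquad |\psi(x)-\xi(r)|_\infty\le n .
\eqno(2)
$$
(The functions in this construction are locally Lipschitz, and bounds for
derivatives are understood almost everywhere.)

For $r>0$ define
$$
a(r):=\min\Bigl(\frac{r^2}{nh},1\Bigr),\qquad
g_r(x):=a(r)\,|\psi(x)-\xi(r)|_\infty,
$$
$$
L_r:=\{x\in\R^n:\ |x|^2+g_r(x)\le r^2\}.
$$
The function $|x|^2+g_r(x)$ is the maximum of eight functions of the form
$|x|^2\pm a(r)(\psi_\alpha(x)-\mathrm{const})$. Each of them has Hessian at
least $(2-a(r))\,\mathrm{Id}\ge\mathrm{Id}$. Hence $L_r$ is convex, and it is
clearly invariant under changes of signs. The bodies $K_t$ will be the bodies
$L_r$, parametrized by volume.

Let us verify 1)--3). From (2) and from
$a(r)\le\sqrt{a(r)}\le r/\sqrt{nh}$ we get
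$$
0\le g_r\le\frac{r^2}h,\qquad
|\nabla_xg_r|\le a(r)\sqrt n\le\e r,\qquad
|\partial_rg_r|\le\frac{2r}h+\e r\le2\e r .
$$
Thus $L_r=\{x:|x|\le\rho_r(x)\}$, where the function
$\rho_r(x):=(r^2-g_r(x))^{1/2}$ satisfies
$$
(1-h^{-1})r\le\rho_r\le r,\qquad |\nabla_x\rho_r|\le\e,\qquad
1-\e\le\partial_r\rho_r\le1+2\e . \eqno(3)
$$
For $x\ne0$ let $R(x)$ be the unique $r$ with $\rho_r(x)=|x|$, and put
$R(0):=0$. Then $L_r=\{R\le r\}$ and $|x|\le R(x)\le|x|/(1-h^{-1})$.
Moreover, for $x,y\ne0$,
$$
(1-\e)|R(x)-R(y)|\le|\rho_{R(x)}(x)-\rho_{R(y)}(x)|\le(1+\e)|x-y| ,
$$
because $\rho_{R(x)}(x)=|x|$, while $\rho_{R(y)}(x)$ is within $\e|x-y|$ of
$|y|$.

For a unit vector $\theta$ let $\ell_\theta(r)$ be the radius of $L_r$ in the
direction $\theta$, that is, the unique solution of $\ell=\rho_r(\ell\theta)$.
By (3) it is strictly increasing in $r$, lies between $(1-h^{-1})r$ and $r$,
and is Lipschitz in $r$ with constant $(1+2\e)/(1-\e)$. The quantity
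$$
t(r):=\bigl(|L_r|/|B^n|\bigr)^{1/n}
$$
is the $L^n$ norm of $\theta\mapsto\ell_\theta(r)$ with respect to the
normalized measure on the sphere. It therefore has the same three properties,
the last one by Minkowski's inequality. Put $t(0):=0$ and
$$
N(x):=t(R(x)).
$$
Then $K_{t(r)}=L_r$, which gives 1). Also
$(1-h^{-1})|x|\le N(x)\le|x|/(1-h^{-1})$, which gives 2). Finally, since
$\e\le1/50$,
$$
|N(x+y)-N(x)|\le\frac{(1+\e)(1+2\e)}{(1-\e)^2}\,|y|\le(1+6\e)|y|
\le(1+\eta)N(y), \eqno(4)
$$
and 3) follows.

We turn to the lower bound in 4). Consider the periodic functions
$$
u_j(y):=\frac{(2\pi)^n\,\#\bigl(\Lambda\cap(y+L_{r_j})\bigr)}{|L_{r_j}|},
\qquad
D_j(y):=\frac{|\psi(y)-\xi_j|_\infty}h .
$$
We regard them as random variables on the torus $\R^n/\Lambda$ with its
uniform probability measure. Notice that $\E u_j=1$. For $z\in\Lambda$ we have
$\psi(z-y)=\psi(y)$, and $a(r_j)=r_j^2/(nh)$ because $r_j\le\sqrt{nh}$.
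Consequently
$$
z\in y+L_{r_j}\quad\Longleftrightarrow\quad
|z-y|\le r_j\Bigl(1-\frac{D_j(y)}n\Bigr)^{1/2}.
$$
The radius on the right does not depend on $z$, and by (3) it is at least
$\frac12n^{11/20}$. By the Counting Lemma, $u_j$ is comparable to a constant
multiple of $w_j:=(1-D_j/n)^{n/2}$. The normalization $\E u_j=1$ identifies
the multiple:
$$
u_j\asymp\frac{w_j}{\E w_j}. \eqno(5)
$$

On the torus the variables $\psi_1,\dots,\psi_4$ are independent. Each is a
sum of $\lfloor n/4\rfloor$ independent variables bounded by $1$, with mean
$0$ and variance $\frac12$. The error in (1) is thus at most $C/\sqrt n$, which
is negligible compared with $h/\sqrt n$. Recall that the coordinates of $\xi_j$
lie in $[0,\sqrt n]$. Writing $\beta:=(h/\sqrt n)^4$, we obtain
$$
\P(D_j\le1)\ge c\beta,\qquad
\P(D_j\le q)\le Cq^4\beta\quad\text{for }q\ge1 .
$$
Since $w_j\le e^{-D_j/2}$, the second inequality yields
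$$
\E w_j\le\sum_{q=1}^\infty e^{-(q-1)/2}\,\P(D_j\le q)\le C\beta .
$$
On the set $E_j:=\{D_j\le1\}$ we have $w_j\ge\frac12$, so $u_j\ge c/\beta$
there by (5). The sets $E_j$ are pairwise disjoint, because
$|\xi_i-\xi_j|_\infty\ge3h$ for $i\ne j$. Hence
$$
\P\Bigl(\max_{j\le J}u_j\ge\frac c\beta\Bigr)\ge cJ\beta . \eqno(6)
$$

It remains to pass to an integrable function. Let $Q_T:=[-T,T]^n$, and let
$\nu$ give mass $(2\pi)^n$ to each point of $\Lambda\cap Q_{T+r_J}$. Let $f$
be the convolution of $\nu$ with the uniform probability density on
$\delta B^n$. By (4), $K_t+\delta B^n\subset K_{t+2\delta}$. Fix $\delta>0$
with $(1+2\delta/t(r_1))^n\le2$. For $y\in Q_T$ and $t=t(r_j)$ we then have
$$
M_\K f(y)\ge\frac{\nu(y+K_t)}{|K_{t+2\delta}|}\ge\frac12\,u_j(y).
$$
As $T\to\infty$, the ratio $\|f\|_1/|Q_T|$ tends to $1$, and the proportion of
$Q_T$ occupied by a periodic set tends to its probability. So (6) gives
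$W(\K)\ge cJ\ge c\eta n\log n$. Only the Counting Lemma is still to be
justified.

\head{Proof of Counting Lemma.}
We compare the count with a Gaussian sum, a standard device in such problems
(see, e.g., [MO]). Put $\sigma:=\rho/\sqrt n\ge\frac12n^{1/20}$ and let
$\gamma_\sigma$ be the centered normal density on $\R$ with variance
$\sigma^2$. The Fourier transform of $(x/\sigma)^q\gamma_\sigma(x)$ at $\zeta$
is a polynomial in $\sigma\zeta$ times $e^{-\sigma^2\zeta^2/2}$. By Poisson
summation, for $q=0,1,\dots,6$ and uniformly in $y_i$,
$$
2\pi\sum_{x\in2\pi\Z-y_i}\Bigl(\frac x\sigma\Bigr)^q\gamma_\sigma(x)
=\int_\R x^q\gamma_1(x)\,dx+O\bigl(e^{-\sigma^2/4}\bigr). \eqno(7)
$$
The error is $o(1/n)$. Denote by $\vartheta_i$ the left-hand side for $q=0$.
Then $\prod_i\vartheta_i=1+o(1)$.

Let $Z_1,\dots,Z_n$ be independent, with $Z_i$ taking the value
$x\in2\pi\Z-y_i$ with probability $2\pi\gamma_\sigma(x)/\vartheta_i$. Put
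$S:=\sum_iZ_i^2/\sigma^2$. Directly from this definition,
$$
\#\bigl(\Lambda\cap(y+\rho B^n)\bigr)
=(2\pi)^{-n}(2\pi e\sigma^2)^{n/2}\Bigl(\prod_i\vartheta_i\Bigr)\,
\E\bigl[e^{(S-n)/2}\,\mathbf 1_{\{S\le n\}}\bigr].
$$
By (7), $S$ has mean $n+o(1)$ and variance $2n+o(1)$, and its summands have
bounded third moments. By (1), $S$ falls into any given unit interval with
probability at most $C/\sqrt n$. For the same reason
$\P(n-A\le S\le n)\ge1/\sqrt n$ if $A$ is a sufficiently large absolute
constant and $n$ is large. Hence the last expectation is comparable to
$n^{-1/2}$. Stirling's formula gives
$|\rho B^n|\asymp n^{-1/2}(2\pi e\sigma^2)^{n/2}$. This proves the lemma, and
with it Theorem 1.

\medskip
Let us now drop all regularity and keep only monotonicity and convexity. This
is the classical setting of Rivi\`ere's covering lemma [R] and of Tempelman's
ergodic theorem [T], in which the Vitali argument gives the constant $2^n$. In
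view of [StS] and [NT], one might expect that a better covering argument would
replace it by a polynomial. In fact not even the base of the exponential can be
lowered.

\head{Theorem 2.}
{\it For every $n\ge2$,
$$
c\,\frac{2^n}n\le\sup_\K W(\K)\le2^n,
$$
where the supremum is taken over all increasing families of symmetric convex
bodies in $\R^n$.}

\head{Proof.}
The upper bound is well known, and we recall the argument. A compact subset
$F$ of $\{M_\K f>\lambda\}$ is contained in the corresponding level set of a
finite subfamily. To each $x\in F$ attach a body $K(x)$ of that subfamily such
that the average of $|f|$ over $x+K(x)$ exceeds $\lambda$. Select disjoint sets
$x_i+K(x_i)$, each time taking a largest available body. The process stops
because $f$ is integrable. Every $x+K(x)$ meets a selected set with
$K(x)\subset K(x_i)$, and then $x\in x_i+2K(x_i)$. Thus
$|F|\le2^n\|f\|_1/\lambda$.

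The lower bound rests on the observation that, by stretching some of the
variables, one can make bodies nested without changing their marginals in the
other variables. We need bodies whose marginal is very large near a prescribed
point. They are modifications of the extremal bodies in the section and
projection inequality of Rogers and Shephard [RS].

\head{Cone Lemma.}
{\it Let $n=k+m$ with $k,m\ge1$, let $P\subset\R^k$ be a symmetric convex
body, and let $v\in P$. The set
$$
\Gamma(P,v):=\bigl\{(z,w)\in\R^k\times B^m:\
z\in(1-|w|)P+|w|\,[-v,v]\bigr\}
$$
is a symmetric convex body. For $0\le s\le1$ it satisfies
$$
\bigl(sv+(1-s)P\bigr)\times sB^m\subset\Gamma(P,v)\subset P\times B^m ,
\eqno(8)
$$
and
$$
|\Gamma(P,v)|=\Bigl(1+\frac mk\,b\Bigr)\binom nk^{-1}|P|\,|B^m|, \eqno(9)
$$
where $0\le b\le k$. If $P$ is a Euclidean ball, then $b\le C\sqrt k$.}

\head{Proof of Cone Lemma.}
Since $[-v,v]\subset P$, the sets $P_s:=(1-s)P+s[-v,v]$ decrease as $s$ grows.
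This gives (8), and it shows that $\Gamma(P,v)$ is the convex hull of
$P\times\{0\}$ and $[-v,v]\times B^m$. For $u\ge0$ we have
$|P+u[-v,v]|=(1+bu)|P|$, where $b|P|$ is $2|v|$ times the volume of the
projection of $P$ along $v$ (and $b=0$ if $v=0$). The inclusion
$P+u[-v,v]\subset(1+u)P$ with $u\to0$ gives $b\le k$. For a ball,
$b\le2|B^{k-1}|/|B^k|\le C\sqrt k$. Now
$$
|\Gamma(P,v)|=|P|\,|B^m|\int_0^1ms^{m-1}
\bigl[(1-s)^k+bs(1-s)^{k-1}\bigr]\,ds,
$$
and the two beta integrals give (9).

\medskip
We return to the theorem. Take $k:=\lceil n/2\rceil$, $m:=n-k$ and
$\delta:=1/(2n)$. Let $v_1,\dots,v_J$ be a $\delta$-net in $B^k$, and fix
numbers $1<\rho_1<\dots<\rho_J<1+1/n$. Choose $0<H_1<\dots<H_J$ growing so
fast that $(1-H_j/H_{j+1})\rho_{j+1}\ge\rho_j$, and let $\K$ consist of the
bodies
$$
K_j:=\{(z,H_jw):\ (z,w)\in\Gamma(\rho_jB^k,v_j)\}.
$$
This family is increasing, because
$K_j\subset\rho_jB^k\times H_jB^m\subset K_{j+1}$. Since
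$\binom nk\ge c2^n/\sqrt n$, formula (9) gives
$$
|K_j|\le Cn2^{-n}|B^k|\,|H_jB^m| .
$$

Put $s:=1-1/n$ and let $f$ be the characteristic function of
$\delta B^k\times(T+H_J)B^m$. Given $(z,w)\in sB^k\times TB^m$, pick $j$ with
$|z-sv_j|\le\delta$. By (8), the set $U:=(z+\delta B^k)\times sH_jB^m$ is
contained in $K_j$. Also $f=1$ on $(z,w)-U$. Therefore
$$
M_\K f(z,w)\ge\frac{|U|}{|K_j|}\ge c\,\delta^ks^m\,\frac{2^n}n .
$$
Multiply by the measure of $sB^k\times TB^m$, divide by $\|f\|_1$ and let
$T\to\infty$. The result is $W(\K)\ge cs^n2^n/n$. Since $s^n\ge\frac14$,
Theorem 2 follows.

\medskip
Our last result concerns $L^p$. Bourgain [B] proved that the maximal operator
over the dilates $tK$ of a symmetric convex body is bounded in $L^2$ by an
absolute constant. For unconditional bodies, dimension-free bounds are now
known for all $p>1$, see [MNSW]. Maximal operators are also classically
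attached to general dilation groups $t^A=\exp(A\log t)$, provided that the sets
$t^AK$ increase with $t$, see [R]. The Cone Lemma shows that no dimension-free
estimate holds in this generality.

\head{Theorem 3.}
{\it For every $n\ge10$ there are a symmetric convex body $K\subset\R^n$ and a
normal matrix $A$, whose eigenvalues have positive real parts, such that the
bodies $t^AK$ increase with $t$ and the family $\K=\{t^AK\}_{t>0}$ satisfies}
$$
\|M_\K\|_{L^p\to L^p}\ge c\,n^{-2}\,2^{n/(10p)},\qquad 1<p<\infty .
$$

\head{Proof.}
Let $l:=\lfloor n/10\rfloor$, $k:=2l$, $m:=n-k$, $\kappa:=k/n\le\frac15$ and
$\delta:=\kappa/n$. Identify $\R^k$ with $\mathbb C^l$ and write
$\|z\|:=\max_i|z_i|$. Let $P:=\{\|z\|\le1\}$, $v:=(\frac12,\dots,\frac12)$ and
$K:=\Gamma(P,v)$.

Choose rationally independent $\omega_1,\dots,\omega_l\in(0,1)$ and put
$$
O_\tau z:=(e^{i\omega_1\tau}z_1,\dots,e^{i\omega_l\tau}z_l).
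$$
By Kronecker's theorem there is $\tau_0>0$ such that the points $O_\tau v$,
$0\le\tau\le\tau_0$, form a $\delta$-net, in the norm $\|\cdot\|$, of the torus
$\{|z_1|=\dots=|z_l|=\frac12\}$. Fix $\gamma>0$ with
$e^{\gamma\tau_0}\le1+\delta$ and define $A$ by
$$
e^{\tau A}(z,w):=(e^{\gamma\tau}O_\tau z,\ e^\tau w).
$$
This matrix is normal, with eigenvalues $\gamma\pm i\omega_j$ and $1$.

To check monotonicity, let $\tau\ge0$ and $(z,w)\in K$. Write $u:=|w|$,
$u':=e^{-\tau}u$ and $z=(1-u)z_0+u\lambda v$, where $z_0\in P$ and
$-1\le\lambda\le1$. Then
$$
O_{-\tau}z-u'\lambda v=(1-u)O_{-\tau}z_0+(u-u')\lambda O_{-\tau}v
+u'\lambda(O_{-\tau}v-v).
$$
The norm of the right-hand side is at most
$$
1-u+\tfrac12(u-u')+\tfrac12u'\tau\le1-u',
$$
because $u'\tau\le u-u'$. So $O_{-\tau}z$ belongs to the symmetric convex set
$(1-u')P+u'[-v,v]$, and hence so does $e^{-\gamma\tau}O_{-\tau}z$. This means
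that $e^{-\tau A}K\subset K$.

Now put $s:=1-\kappa$ and $U:=(sv+\kappa P)\times sB^m$. By (8) and (9),
$U\subset K$ and
$$
\frac{|U|}{|K|}\ge\frac1{1+m}\binom nk\kappa^k(1-\kappa)^m\ge\frac1{(n+1)^2}.
$$
Here we used that $k$ is the most probable value of the binomial distribution
with parameters $n$ and $k/n$. Consider the sets
$$
\Omega:=\Bigl\{z\in\mathbb C^l:\ \bigl||z_i|-\tfrac s2\bigr|\le\kappa
\ \text{ for all }i\Bigr\},\qquad F:=2(\kappa+\delta)P,
$$
and let $f$ be the characteristic function of $F\times(T+e^{\tau_0})B^m$. For
$(z,w)\in\Omega\times TB^m$ there is $\tau\in[0,\tau_0]$ with
$\|z-sO_\tau v\|\le\kappa+\delta$. The first component of every point of
$e^{\tau A}U$ is also within $\kappa+\delta$ of $sO_\tau v$. Hence $f=1$ on
$(z,w)-e^{\tau A}U$, and
$$
M_\K f(z,w)\ge\frac{|e^{\tau A}U|}{|e^{\tau A}K|}\ge\frac1{(n+1)^2}.
$$
On the other hand,
$$
\frac{|\Omega|}{|F|}
=\Bigl(\frac{2\pi s\kappa}{4\pi\kappa^2(1+1/n)^2}\Bigr)^l\ge\frac{2^l}e .
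$$
Letting $T\to\infty$, we obtain
$\|M_\K\|_{L^p\to L^p}\ge(n+1)^{-2}(2^l/e)^{1/p}$, as required.

\medskip
{\bf Remark.} Suppose that $N$ satisfies 1) and 3) of Theorem 1 with $\eta=0$.
Then $K_t+K_s\subset K_{t+s}$ forces equality in the Brunn--Minkowski
inequality, so the $K_t$ are dilates of one body and $N$ is a norm. Thus norms
are exactly the limiting case $\eta=0$ of the families considered here.
Theorem 1 gives the order $n\log n$ for every fixed $\eta\in(0,1]$, but its
lower bound is proportional to $\eta$ and gives no information in that
limiting case.

\head{References}
[Al] J. M. Aldaz, The weak type $(1,1)$ bounds for the maximal function
associated to cubes grow to infinity with the dimension. Ann. of Math.,
{\bf 173} (2011), pp. 1013--1023.

[Au] G. Aubrun, Maximal inequality for high-dimensional cubes. Confluentes
Math., {\bf 1} (2009), pp. 169--179.

[B] J. Bourgain, On high dimensional maximal functions associated to convex
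bodies. Amer. J. Math., {\bf 108} (1986), pp. 1467--1476.

[F] W. Feller, An Introduction to Probability Theory and Its Applications,
Vol. II, 2nd ed. Wiley, 1971.

[IS] A. S. Iakovlev, J.-O. Str\"omberg, Lower bounds for the weak type $(1,1)$
estimate for the maximal function associated to cubes in high dimensions.
Math. Res. Lett., {\bf 20} (2013), pp. 907--918.

[MO] J. E. Mazo, A. M. Odlyzko, Lattice points in high-dimensional spheres.
Monatsh. Math., {\bf 110} (1990), pp. 47--61.

[MNSW] M. Mirek, J. Niksi\'nski, T. Z. Szarek, B. Wr\'obel, Dimension-free
bounds for Hardy--Littlewood maximal functions over unconditional convex
bodies. Preprint, 2026, arXiv:2612.25621.

[NT] A. Naor, T. Tao, Random martingales and localization of maximal
inequalities. J. Funct. Anal., {\bf 259} (2010), pp. 731--779.

[R] N. M. Rivi\`ere, Singular integrals and multiplier operators. Ark. Mat.,
{\bf 9} (1971), pp. 243--278.

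[RS] C. A. Rogers, G. C. Shephard, Convex bodies associated with a given convex
body. J. London Math. Soc., {\bf 33} (1958), pp. 270--281.

[SpS] D. Spector, C. B. Stockdale, The weak-type $(1,1)$ bound for the
Hardy--Littlewood maximal function is $O(\sqrt n\log n)$. Preprint, 2026,
arXiv:2609.05377.

[StS] E. M. Stein, J.-O. Str\"omberg, Behavior of maximal functions in $\R^n$
for large $n$. Ark. Mat., {\bf 21} (1983), pp. 259--269.

[T] A. A. Tempelman, Ergodic theorems for general dynamical systems. Trudy
Moskov. Mat. Obshch., {\bf 26} (1972), pp. 95--132.

\end{document}
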